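\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\E}{\mathbb E}

\title{Large blow-ups in hypergraphs\\ by pigeonhole and a union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mubayi recently proved that an $n$-vertex $k$-uniform hypergraph with a
positive density of copies of $H$ contains a blow-up of $H$ with parts of
size $\Omega((\log n)^{1/(k-1)})$. We give a one-page proof that uses only
the pigeonhole principle and the union bound. It constructs the blow-up
directly, replacing the vertices of one random copy of $H$ by sets of twins.
The same proof shows that almost every copy of $H$ extends to such a blow-up.
\end{abstract}

\section{Introduction}

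Let $H$ be a $k$-uniform hypergraph ($k$-graph) on $[h]=\{1,\dots,h\}$.
A \emph{labelled copy} of $H$ in a $k$-graph $G$ is a tuple $(v_1,\dots,v_h)$
of distinct vertices such that $\{v_i:i\in e\}$ is an edge of $G$ for every
edge $e$ of $H$. We say that $G$ contains the \emph{blow-up} $H[t]$ if there
are disjoint $t$-sets $U_1,\dots,U_h$ such that every tuple in
$U_1\times\dots\times U_h$ is a labelled copy of $H$. Logarithms are to base
two.

\begin{theorem}[Mubayi \cite{Mub}]\label{thm:main}
Let $k\ge2$, let $H$ be a $k$-graph on $[h]$, and let $0<p\le1$. There is
$b>0$ such that, for all sufficiently large $n$, every $n$-vertex $k$-graph
with at least $pn^h$ labelled copies of $H$ contains $H[t]$ for some
$t\ge b(\log n)^{1/(k-1)}$.
\end{theorem}

Every unlabelled copy gives a labelled one, so this statement includes both
Theorem~1 of \cite{Mub} (cliques) and its Corollary~2 (all $H$). Random
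hypergraphs show that the exponent is best possible if $H$ has an edge.

\paragraph{Previous work.}
For a single edge, the theorem is due to K\H{o}v\'ari, S\'os and Tur\'an
\cite{KST} when $k=2$ and to Erd\H{o}s \cite{Erd} in general. Nikiforov
\cite{Nik1,Nik2} proved it for all graphs. Further proofs for graphs, with
better constants, include \cite{RS,FWZ}. R\"odl and Schacht \cite{RS} posed
the hypergraph case. Mubayi settled it in November 2026, thereby proving a
conjecture of Bollob\'as, Erd\H{o}s and Simonovits \cite{BES} and answering a
question of Erd\H{o}s on almost monochromatic sets.

To my knowledge, his is the only previous proof of the full theorem. It
counts blow-ups. After reducing to cliques in an $h$-partite host, it assigns
a density $\rho(J)$ to every pattern $J\subseteq[t]^h$ and proves
$\rho(J)\le\rho([t]^h)^{|J|/t^h}$ by $h$ rounds of H\"older's inequality for
$t$ functions. It then bounds the number of patterns that occur, takes a
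geometric mean to bound $\rho([t]^h)$ from below, and finally discards the
degenerate blow-ups.

\paragraph{What is new.}
The proof in Section~\ref{sec:proof} needs none of these steps. It does not
count blow-ups, uses no convexity inequality, and quotes no earlier result.
It treats every $H$ directly, and the parts consist of distinct vertices by
construction. It also gives a stronger conclusion: almost every $h$-tuple of
vertices extends to a blow-up of the $k$-graph that it induces
(Theorem~\ref{thm:all}).

\paragraph{The idea.}
Most vertices have many twins over a given small set. So one would like to
take a random copy $(y_1,\dots,y_h)$ of $H$, replace $y_1$ by a set $U_1$ of
$t$ twins over the other vertices, then replace $y_2$, and so on. The obstacle
is that $U_1$ depends on $y_2$, so $y_2$ may be one of the few vertices
without enough twins over $U_1$. To avoid this, we hide each $y_i$ in a random
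list $X_i$, longer than $t$ by a constant factor, and take twins over the
whole of the later lists. Then $U_1$ does not depend on which entry of $X_2$
is $y_2$. Moreover, there are so few possibilities for $U_1$ that none of them
spoils more than a small fraction of $X_2$.

Sampling $h$ lists and treating them in turn comes from \cite{Mub}, where
links are copied within abstract patterns. Sorting vertices by their links on
a small set goes back to Erd\H{o}s and Stone \cite{ES} and Erd\H{o}s and Rado
\cite{ER}. Our union bound is of the kind known in learning theory as Occam's
razor \cite{BEHW}.

\section{The proof}\label{sec:proof}

Let $G$ be the given $k$-graph, with vertex set $V$ of large size $n$. Put
\[
 s=\Bigl\lfloor\frac{(\log n)^{1/(k-1)}}{3h}\Bigr\rfloor,
 \qquad
 t=\Bigl\lfloor\frac{ps}{6h^2}\Bigr\rfloor .
\]
We find $H[t]$ in $G$. This proves Theorem~\ref{thm:main} with $b=p/(20h^3)$.

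\paragraph{1. Few vertices lack twins.}
Let $B\subseteq V$ with $|B|\le hs$. Call $u,v\in V\setminus B$ \emph{twins
over $B$} if they form edges with exactly the same $(k-1)$-subsets of $B$.
This splits $V\setminus B$ into at most $2^{(hs)^{k-1}}\le n^{1/3}$ classes.
Call a vertex \emph{bad for $B$} if it lies in $B$ or in a class of size less
than $t$. At most $hs+tn^{1/3}\le\sqrt n$ vertices are bad for $B$.

\paragraph{2. Random lists contain few bad vertices.}
Choose lists $X_1,\dots,X_h\in V^s$ uniformly and independently. Let $X_{>i}$
be the set of vertices appearing in $X_{i+1},\dots,X_h$. With probability
$1-o(1)$ the following holds.
\begin{quote}
$(*)$\quad For every $i\in[h]$ and every $A\subseteq V$ of size $(i-1)t$,
fewer than $3ht$ of the $s$ entries of $X_i$ are bad for $A\cup X_{>i}$.
\end{quote}
Indeed, fix $i$, $A$ and the lists after $X_i$. By Step~1, the entries of
$X_i$ are bad independently, each with probability at most $1/\sqrt n$. A
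union bound over $i$, $A$ and the sets of $3ht$ positions shows that $(*)$
fails with probability at most
\[
 h\cdot n^{ht}\cdot s^{3ht}\,n^{-3ht/2}
 =h\bigl(s^3/\sqrt n\,\bigr)^{ht}=o(1).
\]

\paragraph{3. Replace each vertex by its twins.}
Choose positions $a_1,\dots,a_h\in[s]$ uniformly, independently of each other
and of the lists. Let $y_i$ be the entry of $X_i$ in position $a_i$. For
$i=1,\dots,h$ in turn, put
\[
 B_i=U_1\cup\dots\cup U_{i-1}\cup X_{>i}.
\]
If $y_i$ is bad for $B_i$, the procedure fails and stops. Otherwise let $U_i$
consist of $y_i$ and $t-1$ other twins of $y_i$ over $B_i$, say the first ones
in a fixed order of $V$.

Fix lists satisfying $(*)$. The positions $a_1,\dots,a_{i-1}$ determine
whether round $i$ is reached and, if so, the set $B_i$. Since $a_i$ is
independent of them, $(*)$ shows that the procedure fails in round $i$ with
probability at most $3ht/s\le p/(2h)$. Over all the random choices, it
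therefore fails with probability at most $p/2+o(1)<p$. But $(y_1,\dots,y_h)$
is uniform in $V^h$, so it is a labelled copy of $H$ with probability at least
$p$. Hence in some outcome it is a labelled copy and the procedure succeeds.

In this outcome the sets $U_i$ are disjoint, because $U_i$ avoids $B_i$. Given
$(u_1,\dots,u_h)\in U_1\times\dots\times U_h$, start from $(y_1,\dots,y_h)$
and replace $y_i$ by $u_i$ for $i=1,\dots,h$ in turn. At the $i$th
replacement, the other entries $u_1,\dots,u_{i-1},y_{i+1},\dots,y_h$ all lie
in $B_i$, and $y_i,u_i$ are twins over $B_i$. So the tuple remains a labelled
copy of $H$ throughout. Thus $U_1,\dots,U_h$ form $H[t]$. \qed

\section{Two supplements}

The proof of Theorem~\ref{thm:main} is complete, and nothing below is needed
for it.

\subsection*{Almost every tuple extends to a blow-up}

\begin{theorem}\label{thm:all}
Fix $h\ge k\ge2$ and $0<\varepsilon\le1$. Let $G$ be a $k$-graph on a set $V$
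of $n$ vertices, with $n$ sufficiently large. For all but at most
$\varepsilon n^h$ tuples $(y_1,\dots,y_h)\in V^h$, there are disjoint sets
$U_i\ni y_i$, each of size at least
$\varepsilon(\log n)^{1/(k-1)}/(20h^3)$, such that
\[
 \{u_i:i\in e\}\in E(G)\iff\{y_i:i\in e\}\in E(G)
\]
for every $(u_1,\dots,u_h)\in U_1\times\dots\times U_h$ and every $k$-set
$e\subseteq[h]$.
\end{theorem}

\begin{proof}
The procedure in Section~\ref{sec:proof} does not refer to $H$. Run it with
$p=\varepsilon$. It fails with probability less than $\varepsilon$, and
$(y_1,\dots,y_h)$ is uniform, so all but at most $\varepsilon n^h$ tuples occur
in a successful outcome. Each replacement by a twin preserves non-edges as
well as edges.
\end{proof}

\subsection*{The dependence on the density}

Theorem~\ref{thm:main}, as stated in \cite{Mub}, leaves $b$ unspecified. For
fixed $h$ and $k$, the proof there gives $b$ of order $p^{1/(k-1)}$, while
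Section~\ref{sec:proof} gives order $p$, which is smaller when $k\ge3$. Our
construction also gives order $p^{1/(k-1)}$ if we choose the twins at random
and replace the union bound by the basic properties of Shannon entropy, which
we denote by $\Ent$.

\begin{proposition}
Theorem~\ref{thm:main} holds with
$t=\lfloor(p\log n)^{1/(k-1)}/(32h^3)\rfloor$.
\end{proposition}

\begin{proof}
Put $s=2ht$ and $L=2(hs)^{k-1}$, so that $L\le(p\log n)/(8h)$. For
$|B|\le hs$, let $\mathcal P(B)$ be the partition of $V$ into the twin classes
over $B$ and the singletons of $B$. It has at most
$hs+2^{(hs)^{k-1}}\le2^L$ parts.

Choose $X_i,a_i,y_i$ as before, and let $W=(X_1,\dots,X_h,a_1,\dots,a_h)$. For
$i=1,\dots,h$ in turn, let $B_i$ be the set of entries of
$Z_1,\dots,Z_{i-1},X_{i+1},\dots,X_h$, let $C_i$ be the part of
$\mathcal P(B_i)$ containing $y_i$, and choose a list $Z_i\in C_i^t$ uniformly
at random. We show by induction on $i$ that
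\[
 D_i:=\E\log(n/|C_i|)\le2L .
\]
Write $Z=(Z_1,\dots,Z_{i-1})$ and $Y=(X_{i+1},\dots,X_h)$. We have
$\Ent(Z)\le(i-1)t\log n$, and the chain rule gives
$\Ent(Z\mid W)=\sum_{j<i}t(\log n-D_j)$. Since $\Ent(X_i\mid Y)=s\log n$,
\begin{align*}
 s\log n-\Ent(X_i\mid Y,Z)
 &=\Ent(Z\mid Y)-\Ent(Z\mid X_i,Y)\\
 &\le\Ent(Z)-\Ent(Z\mid W)\le t\sum_{j<i}D_j\le sL .
\end{align*}
The position $a_i$ is independent of $(X_i,Y,Z)$, so subadditivity gives
\[
 \Ent(y_i\mid Y,Z)\ge\Ent(y_i\mid Y,Z,a_i)
 \ge\tfrac1s\Ent(X_i\mid Y,Z)\ge\log n-L .
\]
On the other hand, $(Y,Z)$ determines $\mathcal P(B_i)$. Revealing first $C_i$
and then $y_i\in C_i$ gives
\[
 \Ent(y_i\mid Y,Z)\le L+\E\log|C_i|=L+\log n-D_i .
\]
Thus $D_i\le2L$, completing the induction.

By Markov's inequality, $\Pr(|C_i|<\sqrt n)\le4L/\log n\le p/(2h)$. Given
$|C_i|\ge\sqrt n$, the list $Z_i$ has a repeated entry with probability at most
$t^2/\sqrt n$. So with probability at least $p/2-o(1)$, the tuple
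$(y_1,\dots,y_h)$ is a labelled copy of $H$ and the entries of each $Z_i$ form
a set $U_i$ of $t$ twins of $y_i$ over $B_i$. The last paragraph of
Section~\ref{sec:proof} shows that these sets form $H[t]$.
\end{proof}

\end{document}
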